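\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Toeplitz covariance estimation from few entries:\\ the optimal tradeoff}
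\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $p\times p$ Toeplitz covariance matrix $\Sigma$ is to be estimated with relative error $\eps$ in the spectral norm from $n$ observations, of which only $s$ entries each may be read. Eldar, Li, Musco and Musco asked for the correct tradeoff between $n$ and $s$, and whether $s$ can be lowered from about $k^2$ to $k$ when $\Sigma$ is close to rank $k$. We answer both questions. For rank at most $k$, which includes the general case $k=p$, the optimal sample size is $\eps^{-2}(k/s)^2\log p$ up to absolute constants whenever $2\le s\le ck/\log^4p$. For larger $s$ we determine it up to logarithmic factors. The lower bound holds for all adaptive sampling schemes. The upper bound tolerates deviations from low rank and needs no separation of frequencies. It is attained by reading the same entries of every observation as soon as $s$ exceeds $\sqrt k$ by logarithmic factors, and this is impossible for $s<\sqrt k/2$. The analysis controls the spectral norm of a Toeplitz matrix through its spectral density, and applies this principle to a random mask.
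\end{abstract}

\section{Introduction}

\subsection{Covariance estimation from few entries}

Consider a mean-zero random vector $X$ in $\RR^p$, $p\ge3$, whose covariance matrix is Toeplitz, that is, $\Sigma_{ab}=\sigma_{|a-b|}$ for $a,b\in[p]=\{1,\dots,p\}$. From independent copies $X_1,\dots,X_n$ of $X$ we wish to compute a matrix $\Sigma^*$ with
\begin{equation}\label{eq:goal}
\norm{\Sigma^*-\Sigma}\le\eps\norm{\Sigma},
\end{equation}
where $\norm{\cdot}$ is the spectral norm. When all entries are available, one can average the sample covariance matrix $\hat\Sigma_n=\frac1n\sum_iX_iX_i^T$ along its diagonals. Kabanava and Rauhut \cite{KR}, extending work of Cai, Ren and Zhou \cite{CRZ}, analyzed this estimator together with a deterministic Toeplitz mask. They bound the spectral norm of the error by the maximum of its spectral density over a grid, and observe that each of these values is a quadratic form in the data. For Gaussian vectors their result gives \eqref{eq:goal} with $n$ of order $\eps^{-2}\log^2p$.

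In array processing and spectrum sensing every coordinate that is read requires a sensor, so the number of such coordinates matters as much as $n$. A \emph{scheme with $s$ entries} is a possibly randomized procedure that reads at most $s$ entries of each $X_i$ and then outputs $\Sigma^*$. It may choose each entry in view of all values seen so far, and it may return to earlier observations. The scheme uses a \emph{fixed array} if it selects one set $R\subset[p]$ with $|R|\le s$ before seeing any data and reads the entries in $R$ of every observation. This is the case of main practical interest, because $R$ is usually built into the hardware.

Throughout, $C$ and $c$ are positive absolute constants, and $\tilde O$ hides powers of $\log p$ and $\log(1/\eps)$. We write $\norm{\cdot}_F$ and $\norm{\cdot}_*$ for the Frobenius and nuclear norms. If $\lambda_1\ge\dots\ge\lambda_p$ are the eigenvalues of $\Sigma$, its distance from rank $k$ is measured by
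\[
\Delta_k=\sum_{i>k}\lambda_i .
\]

\subsection{Sparse rulers and covariance matrices of low rank}

A set $R\subset[p]$ is a ruler if each of $0,\dots,p-1$ is a difference of two of its elements. Eldar, Li, Musco and Musco \cite{ELMM} proved the following bounds, see Table~1 of their paper.

\begin{theorem}[\cite{ELMM}]\label{th:ELMM}
Let $X\sim\cN(0,\Sigma)$, and require \eqref{eq:goal} with probability $2/3$.
\begin{enumerate}
\item[(a)] Let $\alpha\in[1/2,1]$. There is a ruler of size $\Theta(p^\alpha)$ for which $n=\tilde O(\eps^{-2}p^{2-2\alpha})$ suffices. For small $\eps$, rulers of this size require $n=\Omega(\eps^{-2}p^{3-4\alpha})$.
\item[(b)] If $(\lambda_{k+1}+\Delta_k/k)\tr\Sigma=O(\eps^2\norm{\Sigma}^2)$, then a random fixed array with $s=\tilde O(k^2)$ and $n=\tilde O(k+\eps^{-2})$ suffice.
\end{enumerate}
\end{theorem}

The exponents in (a) agree only at $\alpha=1/2$, and closing the gap is posed as an open question in \cite{ELMM}. A second problem raised there is to make the bound on $s$ in (b) linear in $k$. Prony's method achieves $s=2k$, but only if the rank is exactly $k$. The later sublinear algorithms \cite{KLMMS,MS} for Toeplitz low-rank approximation read $\tilde O(k^2)$ and $\tilde O(k^{O(1)})$ entries of the matrix, respectively.

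Since $s$ sensors see up to $s^2/2$ different lags, one may even hope for $s$ of order $\sqrt k$. Qiao and Pal \cite{QP} reach this order with error bounds that assume well separated frequencies and lead to a sample size polynomial in $p$. Lawrence, Li, Musco and Musco \cite{LLMM} study $s=\tilde O(\sqrt k)$ for circulant $\Sigma$, where all frequencies lie on a grid, and only sketch an approach to general Toeplitz matrices; see also Remark~\ref{rem:frob}. A similar quadratic gain for random antenna arrays and targets on a grid appears in \cite{HRS}. On the side of lower bounds, Cheng and Chen \cite{CC} recently used a spectral packing near the identity to obtain minimax rates for one-bit observations on a given ruler.

\subsection{Our contribution}

Our main result shows that a fixed array of size $\tilde O(\sqrt k)$ works for every Toeplitz covariance matrix that is close to rank $k$. We assume that $X$ is $K$-subgaussian in the sense of Definition~\ref{def:sg}. Gaussian vectors have this property with an absolute constant $K$.

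\begin{theorem}\label{th:main}
Let $k\in[p]$, $\delta\in(0,1/2]$ and
\begin{equation}\label{eq:s}
C(\sqrt k+\log p)\log^2(p)\log(1/\delta)\le s\le p .
\end{equation}
The scheme of Section~\ref{sec:constr} uses a random fixed array of size at most $s$ and returns a positive semidefinite Toeplitz matrix $\Sigma^*$. If $X$ is $K$-subgaussian with Toeplitz covariance matrix $\Sigma$, then with probability at least $1-p^{-2}$,
\begin{multline}\label{eq:main}
\norm{\Sigma^*-\Sigma}+\frac{\norm{\Sigma^*-\Sigma}_*}{k}\\
\le CK^2\Big(\frac{\tr\Sigma}{s}+\norm{\Sigma}\log p\Big)\Big(\sqrt{\frac{\log p}{n}}+\frac{\log p}{n}\Big)+\frac{3\Delta_k}{k}+\delta\norm{\Sigma}.
\end{multline}
\end{theorem}

The scheme depends only on $p,k,s,\delta$ and solves $O(\log(1/\delta))$ semidefinite programs. As in Theorem~\ref{th:ELMM}(b), the matrix $\Sigma$ is arbitrary but fixed, and the probability refers to the array and the observations.

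\begin{corollary}\label{cor:upper}
Let $X$ be as in Theorem~\ref{th:main}, let $\eps\in(0,1/2]$, and assume $\Delta_k\le\eps k\norm{\Sigma}/9$. If \eqref{eq:s} holds with $\delta=\eps/3$ and
\begin{equation}\label{eq:n}
n\ge CK^4\eps^{-2}\Big(\frac ks+\log p\Big)^2\log p,
\end{equation}
then \eqref{eq:goal} holds with probability at least $1-p^{-2}$.
\end{corollary}

In particular, one may take
\[
s=\tilde O(k),\ \ n=\tilde O(\eps^{-2}),\qquad\text{or}\qquad s=\tilde O(\sqrt k),\ \ n=\tilde O(\eps^{-2}k).
\]
The first choice solves the second problem of \cite{ELMM} and also removes the term $k$ from the sample size. The second choice reads far too few entries to reconstruct any single observation. Our condition on $\Delta_k$ is of weaker order than the one in Theorem~\ref{th:ELMM}(b), which forces $\Delta_k=O(\eps^2k\norm{\Sigma})$.

If the positions may change between observations, the same rate holds down to $s=2$.

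\begin{theorem}\label{th:vary}
Let $s\ge2$ and $n\ge81\log p$. There is a nonadaptive scheme with $s$ entries such that, for every $K$-subgaussian $X$ with Toeplitz covariance matrix $\Sigma$, with probability at least $1-p^{-2}$,
\[
\norm{\Sigma^*-\Sigma}\le CK^2\Big(\frac{\tr\Sigma}{s}+\norm{\Sigma}\log p\Big)\sqrt{\frac{\log p}{n}} .
\]
\end{theorem}

The proof of Theorem~\ref{th:main} rests on the argument of \cite{KR}, which we use twice. We let the mask be random. The spectral density of the estimator is then a quadratic form in the data and also a bilinear form in the variables that select the sensors. The first representation controls the statistical error. The second shows that a random mask nearly reproduces any given Toeplitz matrix $E$ for which $\norm{E}_*/\norm{E}$ is small. Applied to the error of a current estimate, this yields a contraction.

Several other ingredients come from earlier work. Sampling more densely near the two ends of $[p]$ is taken from \cite{ELMM}. Inverse probability weights and a trace penalty were used for covariance estimation with missing data in \cite{Lounici}. Reducing the error geometrically with fresh randomness in each round is the idea of the golfing scheme \cite{Gross} and of the sparse Fourier transform in \cite{NSW}. Our weight matrix is a discrete relative of the dyadic decompositions of Toeplitz symbols in \cite{Rochberg}.

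\subsection{Optimality over matrices of bounded rank}

Call a scheme \emph{$(k,\eps)$-accurate} if it achieves \eqref{eq:goal} with probability at least $2/3$ whenever $X\sim\cN(0,\Sigma)$ and $\Sigma$ is Toeplitz of rank at most $k$.

\begin{theorem}\label{th:lower}
Let $9\le k\le p$ and $\eps\in(0,1/10]$. Every $(k,\eps)$-accurate scheme with $s$ entries has the following properties.
\begin{enumerate}
\item[(a)] $n\ge c\,\eps^{-2}(1+k/s)^2\log k$.
\item[(b)] If $s\le ck/\log^4p$, then $n\ge c\,\eps^{-2}(k/s)^2\log p$.
\item[(c)] If the scheme uses a fixed array, then $s\ge\sqrt k/2$.
\end{enumerate}
\end{theorem}

For $k=p$ and $s=p^\alpha$, part (a) gives $n\ge c\eps^{-2}p^{2-2\alpha}\log p$. Thus the correct exponent in Theorem~\ref{th:ELMM}(a) is $2-2\alpha$, even for adaptive schemes. This answers the first question of \cite{ELMM}.

Let $n^*$ be the least $n$ for which a $(k,\eps)$-accurate scheme with $s$ entries exists, and let $n^*_{\rm fix}$ be the same quantity for fixed arrays.

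\begin{corollary}\label{cor:minimax}
Let $9\le k\le p$, $2\le s\le p$ and $\eps\in(0,1/10]$. Then
\[
c\,\eps^{-2}\Big(\frac ks+1\Big)^2\log k\le n^*\le C\eps^{-2}\Big(\frac ks+\log p\Big)^2\log p .
\]
If $s\le ck/\log^4p$, or if $k\ge\sqrt p$ and $s\le k/\log p$, then up to absolute constants
\[
n^*\asymp\frac{k^2\log p}{s^2\eps^2}.
\]
The same statements hold for $n^*_{\rm fix}$ if \eqref{eq:s} holds with $\delta=\eps/3$. If $s<\sqrt k/2$, then $n^*_{\rm fix}=\infty$.
\end{corollary}

Two logarithmic gaps remain. For larger $s$ the bounds on $n^*$ may differ by a factor of order $\log^3p$, and we do not determine the logarithmic factors in the smallest possible size of a fixed array.

\subsection{Bounds in the Frobenius norm}

Because \eqref{eq:main} controls both the spectral and the nuclear norm, it extends the sample bounds considered in \cite{LLMM} from circulant matrices to all Toeplitz matrices.

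\begin{corollary}\label{cor:frob}
Let $X$ be as in Theorem~\ref{th:main} and $\eps\in(0,1/2]$. If \eqref{eq:s} holds with $\delta=\eps/\sqrt k$ and $n\ge CK^4\eps^{-2}k\log^3p$, then with probability at least $1-p^{-2}$,
\[
\norm{\Sigma^*-\Sigma}_F\le\eps\norm{\Sigma}_F+2\Delta_k/\sqrt k .
\]
\end{corollary}

\begin{remark}\label{rem:frob}
Theorem~1 in the arXiv version of \cite{LLMM} states such a bound for circulant matrices with $(\sum_{i>k}\lambda_i^2)^{1/2}$ in place of $\Delta_k/\sqrt k$. The two bounds coincide for rank $k$. Without a restriction on the tail, however, the form in \cite{LLMM} cannot hold with $n$ and $s$ polylogarithmic in $p$. We show at the end of Section~\ref{sec:lower} that it requires $ns^2\ge cp\log p$ already for $k=2$ and $\eps=1/10$.
\end{remark}

\subsection{Construction of the estimator}\label{sec:constr}

\emph{Weights.} We bisect $[p]$ repeatedly. In step $j=1,\dots,J$, where $J=\lceil\log_2p\rceil$, every current interval of length $l\ge2$ is cut into a left part of length $\lfloor l/2\rfloor$ and a right part of length $\lceil l/2\rceil$. Only singletons remain after step $J$. To each cut we attach the two corner rectangles $I\times I'$ and $I'\times I$, where
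\[
I=\{1,\dots,\lfloor l/2\rfloor\},\qquad I'=\{p-\lceil l/2\rceil+1,\dots,p\}.
\]
Let $\cQ_j$ be the list, with repetitions, of the rectangles from step $j$, and let $\cQ_0$ consist of $[p]\times[p]$. Define the symmetric matrix
\[
W=\frac1p\sum_{j=0}^J\sum_{Q\in\cQ_j}\mathbf 1_Q .
\]

\emph{Random masks.} Put $\rho_a=\min\{a,p+1-a\}$. For parameters $q,m>0$ let
\[
\pi_a=\min\Big\{1,\ \frac q{\rho_a}+\frac m{\sqrt{p\rho_a}}\Big\},\qquad a\in[p].
\]
Let $\xi_a,\xi'_a$, $a\in[p]$, be independent, each equal to $1/\pi_a$ with probability $\pi_a$ and to $0$ otherwise. The \emph{random mask with parameters $(q,m)$} is
\[
M_{ab}=\tfrac12W_{ab}(\xi_a\xi'_b+\xi'_a\xi_b),
\]
and its \emph{sensors} are the indices $a$ with $\xi_a\ne0$ or $\xi'_a\ne0$. For a real symmetric matrix $H$, let $\cT_M(H)$ be the symmetric Toeplitz matrix with the value $\sum_{a-b=r}M_{ab}H_{ab}$ on its $r$-th diagonal. Computing $\cT_M(\hat\Sigma_n)$ requires the observations only at the sensors.

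\emph{Iteration.} For a symmetric matrix $G$ let $\Pi(G)$ minimize
\begin{equation}\label{eq:sdp}
\tr S+3k\norm{S-G}\qquad\text{over all Toeplitz matrices }S\succeq0 .
\end{equation}
If there are several minimizers, we take the one of least Frobenius norm. With a sufficiently large absolute constant $C_1\ge100$, set
\begin{equation}\label{eq:param}
T=\lceil\log_2(1/\delta)\rceil,\qquad q=C_1(\sqrt k+\log p)\log p,\qquad m_\ell=2^{\ell-T}s/64 .
\end{equation}
Draw independent random masks $M_1,\dots,M_T$, where $M_\ell$ has parameters $(q,m_\ell)$. The array $R$ is the union of their sensors. In the unlikely event $|R|>s$ we read nothing and return $0$. Otherwise we compute
\begin{equation}\label{eq:iter}
S_0=0,\qquad G_\ell=S_{\ell-1}+\cT_{M_\ell}(\hat\Sigma_n-S_{\ell-1}),\qquad S_\ell=\Pi(G_\ell),
\end{equation}
and return $\Sigma^*=S_T$. All rounds use the same observations.

\section{Preliminaries}

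\subsection{Toeplitz matrices and spectral densities}

The spectral density of a real symmetric Toeplitz matrix $E=(\eta_{|a-b|})_{a,b\in[p]}$ is the trigonometric polynomial $f_E(x)=\sum_{|r|<p}\eta_{|r|}\cos rx$. Let $\cG$ consist of $8p$ equally spaced points of $[0,2\pi)$. As in \cite{KR}, we use
\begin{equation}\label{eq:grid}
\norm{E}\le\norm{f_E}_\infty\le2\max_{x\in\cG}|f_E(x)| .
\end{equation}
The first inequality is classical \cite[Section 5.2]{GS}. The second follows from Bernstein's inequality $\norm{f_E'}_\infty\le p\norm{f_E}_\infty$, because every point of the circle is within distance $\pi/(8p)$ of $\cG$.

We also need that a Toeplitz matrix cannot concentrate on one row or one entry, except near its boundary.

\begin{lemma}\label{lem:flat}
For every real symmetric Toeplitz matrix $E$ and all $a,b\in[p]$,
\[
\rho_a\sum_{b'=1}^pE_{ab'}^2\le\norm{E}_F^2,\qquad \sqrt{\rho_a\rho_b}\,|E_{ab}|\le\norm{E}_* .
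\]
\end{lemma}

\begin{proof}
The diagonal through $(a,b)$ has length $p-|a-b|\ge\max\{\rho_a,\rho_b\}$. The entries of a row lie on distinct diagonals, which gives the first bound. The sum of $E$ along a diagonal is its trace inner product with a shift matrix of norm one. Hence $(p-|a-b|)|E_{ab}|\le\norm{E}_*$.
\end{proof}

\subsection{Subgaussian vectors and concentration}

\begin{definition}\label{def:sg}
A mean-zero random vector $X$ with covariance matrix $\Sigma$ is \emph{$K$-subgaussian}, where $K\ge1$, if $\norm{\ip{X,v}}_{\psi_2}\le K\norm{\Sigma^{1/2}v}_2$ for all $v\in\RR^p$. Here $\norm{Z}_{\psi_2}=\inf\{y>0:\EE e^{Z^2/y^2}\le2\}$.
\end{definition}

A product of two subgaussian variables is subexponential, so Bernstein's inequality applies to it \cite[Sections 2.7 and 2.8]{Vershynin}. Splitting into real and imaginary parts, we obtain for fixed $u,u'\in\CC^p$
\begin{equation}\label{eq:fourth}
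\EE|u^*XX^Tu'|^2\le CK^4\norm{\Sigma^{1/2}u}_2^2\norm{\Sigma^{1/2}u'}_2^2,
\end{equation}
and, for $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:bern}
|\re u^*(\hat\Sigma_n-\Sigma)u'|\le CK^2\norm{\Sigma^{1/2}u}_2\norm{\Sigma^{1/2}u'}_2\Big(\sqrt{\frac tn}+\frac tn\Big).
\end{equation}

For the selection of the sensors we use a form of Talagrand's inequality.

\begin{theorem}[Klein and Rio \cite{KleinRio}]\label{th:tal}
Let $Y_a$ be finitely many independent mean-zero random vectors in a real or complex Euclidean space, with $\norm{Y_a}_2\le B$. Put
\[
V=\sum_a\EE\norm{Y_a}_2^2,\qquad v=\sup_{\norm{y}_2\le1}\sum_a\EE|\ip{Y_a,y}|^2\le V .
\]
Then for $t>0$, with probability at least $1-e^{-t}$, we have $\norm{\sum_aY_a}_2\le4(\sqrt V+\sqrt{vt}+Bt)$.
\end{theorem}

Indeed, for $Z=\norm{\sum_aY_a}_2$, Theorem~1.1 of \cite{KleinRio} gives $Z\le\EE Z+\sqrt{2t(v+2B\,\EE Z)}+3Bt$ with this probability, and $\EE Z\le\sqrt V$.

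\subsection{Restricted isometries}

The following consequence of the restricted isometry property of random partial Fourier matrices is needed only for Theorem~\ref{th:lower}(b). See also \cite[Chapter 12]{FR}.

\begin{theorem}[Rudelson and Vershynin \cite{RV}]\label{th:rip}
If $Cs\log^4p\le h\le p$, then there is a set $\Omega\subset\mathbb Z/p\mathbb Z$ with $|\Omega|\le h$ such that every $v\in\CC^p$ with at most $s$ nonzero entries satisfies
\[
\sum_{j\in\Omega}\Big|\sum_{a=1}^pv_ae^{2\pi\ii aj/p}\Big|^2\ge ch\norm{v}_2^2 .
\]
\end{theorem}

\section{Proof of main results}

In this section $L=\log p$, $t=10L$ and $N_j=2^{1-j}p$. Note that $J+1\le CL$. When a frequency $x$ is fixed and $I\subset[p]$, we write $\phi_I$ for the vector with entries $\mathbf 1_I(a)e^{-\ii ax}$. The standard basis vectors are denoted by $e_a$.

\subsection{The random mask}

\begin{lemma}\label{lem:W}
There are $2p-1$ rectangles in total, and the following holds.
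\begin{enumerate}
\item[(a)] $|\cQ_j|/p\le2/N_j$. If $I$ is a side of a rectangle in $\cQ_j$ and $a\in I$, then $\rho_a\le|I|\le N_j$.
\item[(b)] $\sum_{a-b=r}W_{ab}=1$ for all $|r|<p$.
\item[(c)] At most $4p/\rho_a$ rectangles meet row $a$. Moreover,
\[
0\le W_{ab}\le\frac4{\max\{\rho_a,\rho_b\}},\qquad\sum_bW_{ab}^2\le\frac{64}{\rho_a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are $p-1$ cuts, hence $2p-1$ rectangles. Step $j\ge1$ makes at most $2^{j-1}$ cuts, so $|\cQ_j|\le2^j=2p/N_j$. The resulting parts have length at most $\lceil p/2^j\rceil$, which is at most $N_j$ because $p/2^j>1/2$. Each side of a rectangle is an initial or final segment of $[p]$. This proves (a), the case $j=0$ being clear.

For (b) we may assume $r\ge0$. The square in $\cQ_0$ contains $p-r$ pairs with $a-b=r$. For a cut with attached sets $I,I'$, the set $I$ lies strictly to the left of $I'$. Hence cuts contribute nothing for $r=0$, and for $r\ge1$ only $I'\times I$ contributes. Write $a=p+1-\alpha$. The contribution is the number of pairs $(\alpha,b)$ with
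\[
1\le\alpha\le|I'|,\qquad 1\le b\le|I|,\qquad \alpha+b-1=p-r .
\]
The $b$-th point to the left of the cut and the $\alpha$-th point to its right have distance $\alpha+b-1$. So the contribution equals the number of pairs at distance $p-r$ with one point in each of the two parts created by the cut. Every pair of distinct points of $[p]$ is separated in this way by exactly one cut, and there are $r$ pairs at distance $p-r$. The total count is $(p-r)+r=p$.

By (a), the number of rectangles meeting row $a$ is at most $\sum_{j:N_j\ge\rho_a}2p/N_j\le4p/\rho_a$. Together with the symmetry of $W$, this gives the bound on $W_{ab}$. Finally,
\[
\sum_bW_{ab}^2\le32\sum_{l\ge1}\max\{\rho_a,l\}^{-2}\le64/\rho_a .\qedhere
\]
\end{proof}

For real symmetric $H$, the spectral density of $\cT_M(H)$ is
\begin{equation}\label{eq:density}
f_{\cT_M(H)}(x)=\sum_{a,b}\xi_a\xi'_bW_{ab}H_{ab}\cos((a-b)x).
\end{equation}
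If $E$ is a real symmetric Toeplitz matrix, Lemma~\ref{lem:W}(b) gives
\begin{equation}\label{eq:mean}
f_E(x)=\sum_{a,b}W_{ab}E_{ab}\cos((a-b)x)=\frac1p\sum_{j=0}^J\sum_{I\times I'\in\cQ_j}\re\phi_I^*E\phi_{I'} .
\end{equation}
In particular, $\EE\,\cT_M(E)=E$. The next lemma bounds the deviation by viewing \eqref{eq:density} as a bilinear form in $\xi$ and $\xi'$.

\begin{lemma}\label{lem:contract}
Let $M$ be a random mask with parameters $(q,m)$, where $\tau=t/q\le1$. For every fixed real symmetric Toeplitz matrix $E$, with probability at least $1-p^{-4}$,
\[
\norm{\cT_M(E)-E}\le C\big(\sqrt{\tau L}\,\norm{E}+\tau\norm{E}_F+\tau^2\norm{E}_*\big).
\]
\end{lemma}

\begin{proof}
Put $z_a=(\xi_a-1)/\sqrt{\rho_a}$ and $z'_a=(\xi'_a-1)/\sqrt{\rho_a}$. If $\pi_a=1$, then $z_a=0$. Otherwise both $|\xi_a-1|$ and $\EE(\xi_a-1)^2$ are at most $1/\pi_a\le\rho_a/q$. In all cases
\[
\EE z_a=0,\qquad\EE z_a^2\le1/q,\qquad|z_a|\le\sqrt{\rho_a}/q .
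\]
Hence, for fixed vectors or scalars $w_a$, Theorem~\ref{th:tal} shows that with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:select}
\Big\Vert\sum_az_aw_a\Big\Vert_2\le C\sqrt\tau\Big(\sum_a\norm{w_a}_2^2\Big)^{1/2}+C\tau\max_a\sqrt{\rho_a}\,\norm{w_a}_2 .
\end{equation}
The same is true for $z'$.

Fix $x\in\cG$, and define a symmetric matrix $F$ and a vector $g$ by
\[
F_{ab}=\sqrt{\rho_a\rho_b}\,W_{ab}E_{ab}\cos((a-b)x),\qquad g_a=\sqrt{\rho_a}\sum_bW_{ab}E_{ab}\cos((a-b)x).
\]
Expanding $\xi_a\xi'_b-1$ in \eqref{eq:density} and \eqref{eq:mean}, we get
\begin{equation}\label{eq:split}
f_{\cT_M(E)}(x)-f_E(x)=\ip{z,g}+\ip{z',g}+\ip{z,Fz'} .
\end{equation}

We first treat the linear terms. The Cauchy--Schwarz inequality and Lemmas~\ref{lem:flat} and~\ref{lem:W}(c) give $\sqrt{\rho_a}\,|g_a|\le8\norm{E}_F$. By the definition of $W$,
\[
|g_a|\le\frac{\sqrt{\rho_a}}p\sum_{j=0}^J\ \sum_{I\times I'\in\cQ_j,\ a\in I}|(E\phi_{I'})_a| .
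\]
This sum has at most $4p/\rho_a$ terms. Applying Cauchy--Schwarz and summing over $a$, we obtain from Lemma~\ref{lem:W}(a)
\[
\norm{g}_2^2\le\frac4p\sum_{j=0}^J\sum_{I\times I'\in\cQ_j}\norm{E\phi_{I'}}_2^2\le8(J+1)\norm{E}^2 .
\]
Two applications of \eqref{eq:select} now yield
\[
|\ip{z,g}|+|\ip{z',g}|\le C\big(\sqrt{\tau L}\,\norm{E}+\tau\norm{E}_F\big).
\]

For the bilinear term let $y=Fz'$. Lemma~\ref{lem:W}(c) implies $|F_{ab}|\le4|E_{ab}|$. We apply \eqref{eq:select} for $z'$ once to the columns of $F$, and once for each $a$ to the scalars $(\sqrt{\rho_a}F_{ab})_b$. Using Lemma~\ref{lem:flat} and $\tau\le1$, this gives
\[
\norm{y}_2\le C\sqrt\tau\,\norm{E}_F,\qquad\max_a\sqrt{\rho_a}\,|y_a|\le C\big(\sqrt\tau\,\norm{E}_F+\tau\norm{E}_*\big).
\]
Since $z$ is independent of $y$, we may condition on $z'$ and apply \eqref{eq:select} to the scalars $y_a$. We find
\[
|\ip{z,Fz'}|\le C\big(\tau\norm{E}_F+\tau^2\norm{E}_*\big).
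\]

We have used \eqref{eq:select} $p+4$ times for each $x\in\cG$. The total failure probability is at most $8p(p+4)p^{-10}\le p^{-4}$. The claim follows from \eqref{eq:split} and \eqref{eq:grid}.
\end{proof}

We now view \eqref{eq:density} as a quadratic form in the data.

\begin{lemma}\label{lem:noise}
Let $X$ be $K$-subgaussian with Toeplitz covariance matrix $\Sigma$. Let $M$ be a random mask with parameters $(q,m)$, independent of the observations, where $q\ge t^2$. Then with probability at least $1-p^{-4}$,
\[
\norm{\cT_M(\hat\Sigma_n-\Sigma)}\le CK^2\Big(\frac{\tr\Sigma}m+L\norm{\Sigma}\Big)\Big(\sqrt{\frac Ln}+\frac Ln\Big).
\]
\end{lemma}

\begin{proof}
Fix $x\in\cG$. Let $u_I$ and $u'_{I'}$ have the entries $\xi_a(\phi_I)_a$ and $\xi'_b(\phi_{I'})_b$. Then \eqref{eq:density} becomes
\begin{equation}\label{eq:noise}
f_{\cT_M(\hat\Sigma_n-\Sigma)}(x)=\frac1p\sum_{j=0}^J\sum_{I\times I'\in\cQ_j}\re u_I^*(\hat\Sigma_n-\Sigma)u'_{I'} .
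\end{equation}
Fix $I\times I'\in\cQ_j$ and put $\theta=\min\{N_j/q,\sqrt{pN_j}/m\}$. For $a\in I$ we have $\rho_a\le N_j$, so either $\xi_a=1$ almost surely or $1/\pi_a\le\theta$. Write
\[
\Sigma^{1/2}u_I=\Sigma^{1/2}\phi_I+\sum_{a\in I}Y_a,\qquad Y_a=(\xi_a-1)e^{-\ii ax}\Sigma^{1/2}e_a .
\]
Since $\norm{\Sigma^{1/2}e_a}_2^2=\sigma_0=\tr\Sigma/p$, Theorem~\ref{th:tal} applies with
\[
V\le N_j\theta\sigma_0,\qquad v\le\theta\norm{\Sigma},\qquad B=\theta\sqrt{\sigma_0}.
\]
The assumption $q\ge t^2$ gives $\theta t^2\le N_j$. Hence $vt\le N_j\norm{\Sigma}$ and $B^2t^2\le N_j\theta\sigma_0$. We also have $\norm{\Sigma^{1/2}\phi_I}_2^2\le N_j\norm{\Sigma}$ and $\theta\sigma_0\le2^{(1-j)/2}\tr\Sigma/m$. Thus, with probability at least $1-e^{-t}$,
\[
\norm{\Sigma^{1/2}u_I}_2^2\le CN_j\Big(\norm{\Sigma}+2^{-j/2}\frac{\tr\Sigma}m\Big).
\]
The same holds for $u'_{I'}$.

Condition on the mask and apply \eqref{eq:bern} to each term of \eqref{eq:noise}. Since $|\cQ_j|N_j/p\le2$, the absolute value of \eqref{eq:noise} is at most
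\[
CK^2\Big(\sqrt{\frac tn}+\frac tn\Big)\sum_{j=0}^J\Big(\norm{\Sigma}+2^{-j/2}\frac{\tr\Sigma}m\Big).
\]
The failure probability over all rectangles and grid points is at most $2p\cdot8p\cdot4e^{-t}\le p^{-4}$. We sum the geometric series and use \eqref{eq:grid}.
\end{proof}

\subsection{Upper bounds}

We measure errors in the norm $\norm{E}_{(k)}=\norm{E}+\norm{E}_*/k$, which satisfies
\begin{equation}\label{eq:interp}
\norm{E}_F\le\sqrt{\norm{E}\,\norm{E}_*}\le\tfrac12\sqrt k\,\norm{E}_{(k)} .
\end{equation}
The program \eqref{eq:sdp} turns a bound in the spectral norm into a bound in this stronger norm.

\begin{lemma}\label{lem:sdp}
For every symmetric $G$ we have $\norm{\Pi(G)-\Sigma}_{(k)}\le6\norm{G-\Sigma}+2\Delta_k/k$.
\end{lemma}

\begin{proof}
Let $S=\Pi(G)$, $E=S-\Sigma$ and $\eta=\norm{G-\Sigma}$. The matrix $\Sigma$ is feasible in \eqref{eq:sdp}, and $\norm{S-G}\ge\norm{E}-\eta$. Therefore
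\[
\tr E+3k\norm{E}\le6k\eta .
\]
Since $-E\preceq\Sigma$, the $i$-th largest eigenvalue of $-E$ is at most $\min\{\norm{E},\lambda_i\}$. So the positive eigenvalues of $-E$ sum to at most $k\norm{E}+\Delta_k$, and
\[
\norm{E}_*\le\tr E+2k\norm{E}+2\Delta_k .
\]
Combining the two inequalities gives $k\norm{E}+\norm{E}_*\le6k\eta+2\Delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We choose $C_1$ below, and then take the constant in \eqref{eq:s} so large that $s\ge32TqL$. In particular, $T\le p$.

We have $\sum_a1/\rho_a\le4L$ and $\sum_a(p\rho_a)^{-1/2}\le4$. Hence the expected number of nonzero selectors $\xi_a,\xi'_a$ in all masks together is at most
\[
2\sum_{\ell=1}^T(4qL+4m_\ell)\le8TqL+\frac s4\le\frac s2 .
\]
By the Chernoff bound, $\PP(|R|>s)\le e^{-s/6}\le p^{-4}$.

For the analysis we define the iterates \eqref{eq:iter} whether or not $|R|\le s$. With $E_\ell=\Sigma-S_\ell$,
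\begin{equation}\label{eq:step}
G_\ell-\Sigma=\big(\cT_{M_\ell}(E_{\ell-1})-E_{\ell-1}\big)+\cT_{M_\ell}(\hat\Sigma_n-\Sigma).
\end{equation}
The Toeplitz matrix $E_{\ell-1}$ is a function of the observations and of $M_1,\dots,M_{\ell-1}$. It is thus independent of $M_\ell$, and Lemma~\ref{lem:contract} applies conditionally. By \eqref{eq:param}, both $\tau L$ and $\tau\sqrt k$ are at most $10/C_1$. In view of \eqref{eq:interp}, we can fix $C_1\ge100$ so that the lemma bounds the norm of the first term in \eqref{eq:step} by $\frac1{24}\norm{E_{\ell-1}}_{(k)}$.

Since $q\ge100L^2=t^2$, Lemma~\ref{lem:noise} bounds the norm of the second term by $2^{T-\ell}\zeta$, where
\[
\zeta=CK^2\Big(\frac{\tr\Sigma}s+L\norm{\Sigma}\Big)\Big(\sqrt{\frac Ln}+\frac Ln\Big).
\]
All these bounds and $|R|\le s$ hold together with probability at least $1-(2T+1)p^{-4}\ge1-p^{-2}$. On this event, Lemma~\ref{lem:sdp} gives
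\[
\norm{E_\ell}_{(k)}\le\frac14\norm{E_{\ell-1}}_{(k)}+6\cdot2^{T-\ell}\zeta+\frac{2\Delta_k}k,\qquad\ell=1,\dots,T .
\]
We start from $\norm{E_0}_{(k)}=\norm{\Sigma}+\tr\Sigma/k\le2\norm{\Sigma}+\Delta_k/k$ and obtain
\[
\norm{E_T}_{(k)}\le2\cdot4^{-T}\norm{\Sigma}+12\zeta+\frac{3\Delta_k}k .
\]
As $2\cdot4^{-T}\le2\delta^2\le\delta$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:upper} and~\ref{cor:frob}]
In Corollary~\ref{cor:upper} we have $\tr\Sigma\le k\norm{\Sigma}+\Delta_k\le2k\norm{\Sigma}$ and $n\ge L$. Each of the three terms on the right of \eqref{eq:main} is then at most $\eps\norm{\Sigma}/3$.

In Corollary~\ref{cor:frob} we use $\tr\Sigma\le\sqrt k\,\norm{\Sigma}_F+\Delta_k$ and $s\ge\sqrt k$. By the assumption on $n$, the first term on the right of \eqref{eq:main} is at most
\[
\frac{\eps}{2L\sqrt k}\Big(2L\norm{\Sigma}_F+\frac{\Delta_k}{\sqrt k}\Big)\le\frac{\eps\norm{\Sigma}_F}{\sqrt k}+\frac{\Delta_k}k .
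\]
Hence $\norm{\Sigma^*-\Sigma}_{(k)}\le2\eps\norm{\Sigma}_F/\sqrt k+4\Delta_k/k$, and \eqref{eq:interp} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vary}]
Let $h=\lfloor s/2\rfloor\ge s/3$. Choose probabilities $\alpha_0,\dots,\alpha_J$ proportional to $2^{-j}+(J+1)^{-1}$, so that $\alpha_j\ge\frac13(2^{-j}+(J+1)^{-1})$. Independently for each observation, we draw $j$ with probability $\alpha_j$ and then a uniform rectangle $I\times I'$ from $\cQ_j$. We draw $a_1,\dots,a_h\in I$ and $b_1,\dots,b_h\in I'$ uniformly and independently, and read these entries. For $x\in\cG$ we can then compute
\[
Z(x)=\frac{|\cQ_j|}{p\,\alpha_j}\re u^*XX^Tu',\qquad u=\frac{|I|}h\sum_{\nu=1}^he^{-\ii a_\nu x}e_{a_\nu},\quad u'=\frac{|I'|}h\sum_{\nu=1}^he^{-\ii b_\nu x}e_{b_\nu}.
\]
Given $j$ and the rectangle, $u$ and $u'$ are independent with means $\phi_I$ and $\phi_{I'}$. So $\EE Z(x)=f_\Sigma(x)$ by \eqref{eq:mean}. Under the same conditioning,
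\[
\EE\norm{\Sigma^{1/2}u}_2^2\le\norm{\Sigma^{1/2}\phi_I}_2^2+\frac{|I|^2\sigma_0}h\le N_j\Big(\norm{\Sigma}+2^{1-j}\frac{\tr\Sigma}h\Big),
\]
and likewise for $u'$. With \eqref{eq:fourth} and Lemma~\ref{lem:W}(a) we get
\[
\EE Z(x)^2\le CK^4\sum_{j=0}^J\frac1{\alpha_j}\Big(\norm{\Sigma}+2^{-j}\frac{\tr\Sigma}s\Big)^2\le\omega^2,\qquad\omega:=CK^2\Big(L\norm{\Sigma}+\frac{\tr\Sigma}s\Big).
\]

We now use the median-of-means estimator, see \cite{LM}. Form $\lceil8t\rceil\le n$ disjoint groups of $\lfloor n/\lceil8t\rceil\rfloor$ observations, and let $\hat f(x)$ be a median of the group averages of $Z(x)$. By Chebyshev's inequality, each average is within $\eta=C\omega\sqrt{L/n}$ of $f_\Sigma(x)$ with probability at least $3/4$. By Hoeffding's inequality, $|\hat f(x)-f_\Sigma(x)|\le\eta$ with probability at least $1-e^{-t}$. This holds on all of $\cG$ with probability at least $1-p^{-2}$.

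Let $\Sigma^*$ minimize $\max_{x\in\cG}|f_S(x)-\hat f(x)|$ over the Toeplitz matrices $S\succeq0$. Then $|f_{\Sigma^*}-f_\Sigma|\le2\eta$ on $\cG$, and \eqref{eq:grid} gives $\norm{\Sigma^*-\Sigma}\le4\eta$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

In the spirit of \cite{CRZ}, we hide a perturbation of the spectrum at an unknown frequency. For $d\ge9$ let $D=\lceil d/2\rceil-1$, and define $P_1,\dots,P_D\in\RR^{d\times d}$ by
\[
(P_j)_{ab}=\frac2d\cos\frac{2\pi j(a-b)}d .
\]
These matrices are circulant, and they are mutually orthogonal projections of rank two.

\begin{lemma}\label{lem:test}
Let $s\le d$ and $\kappa,\lambda>0$. Let $\Sigma_0\succeq0$ be a $d\times d$ matrix all of whose $s\times s$ principal submatrices are $\succeq\kappa\Id$. Suppose that for each $j\in[D]$ a scheme with $s$ entries, applied to $n$ observations from $\cN(0,\Sigma_0+\lambda P_j)$, outputs $j$ with probability at least $2/3$. Then
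\[
n\ge\frac1{108}\Big(\frac{\kappa d}{\lambda s}\Big)^2\log d .
\]
\end{lemma}

\begin{proof}
Let $\PP_j$ be the joint law of the internal randomness of the scheme and the values it reads. Let $\PP_0$ be this law for observations from $\cN(0,\Sigma_0)$. We claim that the Kullback--Leibler divergence satisfies
\begin{equation}\label{eq:KL}
\KL(\PP_j\Vert\PP_0)\le\frac94n\beta^2,\qquad\beta=\frac{2\lambda s}{\kappa d}.
\end{equation}
To prove this, we condition on the internal randomness, so that the scheme is deterministic. We may assume that it reads exactly $s$ distinct entries of each observation, one entry per step.

Write $\lambda P_j=\Lambda\Lambda^T$ with $\Lambda\in\RR^{d\times2}$. Every row of $\Lambda$ has squared norm $2\lambda/d$. Under $\PP_j$ we can write $X_i=Z_i+\Lambda g_i$ with independent $Z_i\sim\cN(0,\Sigma_0)$ and $g_i\sim\cN(0,\Id_2)$. Under $\PP_0$ we have $X_i=Z_i$. The positions read are functions of the values read earlier. Conditioning on the past is therefore the same as conditioning on the values at these positions, regarded as fixed. In particular, under $\PP_j$ and given the first $\nu$ steps, $g_i$ is Gaussian with some mean $\gamma_{i,\nu}$ and a covariance matrix $\preceq\Id_2$. The sequence $(\gamma_{i,\nu})_\nu$ is a martingale that starts at $0$ and changes only when an entry of $X_i$ is read.

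Suppose that step $\nu$ reads entry $a$ of $X_i$, and let $A$ be the set of entries of $X_i$ read before. Gram--Schmidt orthonormalization with respect to $\Sigma_0$ gives a vector $w_\nu$, supported on $A\cup\{a\}$ and nonzero at $a$, with the following property: for $Z\sim\cN(0,\Sigma_0)$, the variable $\ip{w_\nu,Z}$ is standard normal and independent of $(Z_b)_{b\in A}$. Given the past, reading the new entry is equivalent to reading $y_\nu=\ip{w_\nu,X_i}$. Put $h_\nu=\Lambda^Tw_\nu$. The conditional law of $y_\nu$ is $\cN(0,1)$ under $\PP_0$. Under $\PP_j$ it is
\[
\cN\big(\ip{h_\nu,\gamma_{i,\nu-1}},\ 1+\ip{\Gamma h_\nu,h_\nu}\big),
\]
where $\Gamma\preceq\Id_2$ is the conditional covariance matrix of $g_i$ before the step. For $v\ge0$, the divergence of $\cN(\mu,1+v)$ from $\cN(0,1)$ is $\frac12(\mu^2+v-\log(1+v))\le\frac12\mu^2+\frac14v^2$. Hence the conditional divergence of step $\nu$ is at most
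\begin{equation}\label{eq:KLstep}
\tfrac12\norm{h_\nu}_2^2\norm{\gamma_{i,\nu-1}}_2^2+\tfrac14\norm{h_\nu}_2^4 .
\end{equation}

Let $R_i$ be the set of all entries of $X_i$ that are eventually read. The corresponding vectors $w_\nu$, restricted to $R_i$, are the columns of an $s\times s$ matrix $\Phi$ with $\Phi^T(\Sigma_0)_{R_i\times R_i}\Phi=\Id$. Thus $\norm{\Phi}^2\le1/\kappa$. If $\Lambda_{R_i}$ consists of the rows of $\Lambda$ in $R_i$, then for every outcome
\begin{equation}\label{eq:budget}
\sum_{\nu\text{ reads }X_i}\norm{h_\nu}_2^2=\norm{\Lambda_{R_i}^T\Phi}_F^2\le\beta .
\end{equation}
By Gaussian conditioning, the increment $\gamma_{i,\nu}-\gamma_{i,\nu-1}$ at such a step has conditional second moment
\[
\frac{\norm{\Gamma h_\nu}_2^2}{1+\ip{\Gamma h_\nu,h_\nu}}\le\norm{h_\nu}_2^2 .
\]
So \eqref{eq:budget} and Doob's inequality give $\EE_j\max_\nu\norm{\gamma_{i,\nu}}_2^2\le4\beta$. Using \eqref{eq:budget} again, the sum of \eqref{eq:KLstep} over the steps that read $X_i$ has expectation at most $2\beta^2+\beta^2/4$. The chain rule now proves \eqref{eq:KL}.

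Some $j\in[D]$ is output with probability at most $1/D$ under $\PP_0$. The data processing inequality for this event gives
\[
\KL(\PP_j\Vert\PP_0)\ge\tfrac23\log D-\log2\ge\tfrac16\log D\ge\tfrac1{12}\log d,
\]
because $D\ge\max\{4,\sqrt d\}$. Comparing with \eqref{eq:KL} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $U\in\{0,1\}^{p\times k}$ have $U_{ab}=1$ exactly if $a\equiv b\pmod k$, and let $\mu=\lfloor p/k\rfloor$. The matrix $U^TU$ is diagonal with entries in $[\mu,2\mu]$. For every symmetric circulant $A\in\RR^{k\times k}$, the matrix $UAU^T$ is Toeplitz of rank at most $k$, and
\begin{equation}\label{eq:embed}
\mu\norm{A}\le\norm{UAU^T}\le2\mu\norm{A}.
\end{equation}

(a) Take $d=k$, $Y\sim\cN(0,\Id+10\eps P_j)$ and $X=UY$. By \eqref{eq:embed}, the covariance matrices of $X$ for different $j$ have norm at most $4\mu$ and mutual distance at least $10\eps\mu$. An estimate satisfying \eqref{eq:goal} therefore determines $j$. Reading $s$ entries of $X$ amounts to reading at most $\min\{s,k\}$ entries of $Y$. Lemma~\ref{lem:test} with $\Sigma_0=\Id$, $\kappa=1$ and $\lambda=10\eps$ gives $n\ge c\eps^{-2}\max\{1,k/s\}^2\log k$.

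(b) Take $d=p$, and choose $\Omega$ by Theorem~\ref{th:rip} with $h=k/4$. Let
\[
(\Sigma_0)_{ab}=\frac1p\sum_{j\in\Omega\cup(-\Omega)}e^{2\pi\ii j(a-b)/p}.
\]
This is a real circulant orthogonal projection of rank at most $k/2$. Its $s\times s$ principal submatrices are $\succeq(ck/p)\Id$. The Toeplitz matrices $\Sigma_0+10\eps P_j$ have rank at most $k/2+2\le k$, norm at most $2$ and mutual distance $10\eps$. Again \eqref{eq:goal} determines $j$, and Lemma~\ref{lem:test} with $\kappa=ck/p$ and $\lambda=10\eps$ gives the claim.

(c) Let $H$ be the cyclic shift on $\RR^k$ and $D=\lceil k/2\rceil-1\ge3k/8$. For $r\in[D]$ put $A_r=\Id+\frac12(H^r+H^{-r})$. Then $0\preceq A_r\preceq2\Id$ and $\norm{A_r-\Id}=1$. The matrices $UA_rU^T$ and $UU^T$ agree on $R\times R$ unless two elements of $R$ differ by $\pm r$ modulo $k$. Each pair of elements accounts for at most one $r\in[D]$. So there is an $r$ for which this happens with probability at most $s^2/(2D)$ over the choice of $R$. For this $r$, the laws of the output under the two covariance matrices have total variation distance at most $s^2/(2D)$.

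By \eqref{eq:embed}, the two matrices are at distance at least $\mu$, while the two tolerances in \eqref{eq:goal} sum to at most $6\eps\mu<\mu$. The total variation distance is therefore at least $1/3$. Hence $s^2\ge2D/3\ge k/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Rank at most $k$ implies $\Delta_k=0$ and $\tr\Sigma\le k\norm{\Sigma}$. The upper bounds follow from Theorem~\ref{th:vary} for $n^*$ and from Corollary~\ref{cor:upper} for $n^*_{\rm fix}$. The remaining statements follow from Theorem~\ref{th:lower}, since $\log k\ge\frac12\log p$ for $k\ge\sqrt p$.
\end{proof}

\begin{proof}[Proof of the claim in Remark~\ref{rem:frob}]
Let $d=p\ge9$ and consider the circulant matrices $\Id+10\sqrt p\,P_j$. Each has Frobenius norm at most $16\sqrt p$ and satisfies $\sum_{i>2}\lambda_i^2\le p$. For $k=2$ and $\eps=1/10$, the bound in question would give a Frobenius error below $4\sqrt p$. The matrices have mutual Frobenius distance $20\sqrt p$, so such an estimate determines $j$. Lemma~\ref{lem:test} with $\kappa=1$ and $\lambda=10\sqrt p$ yields $ns^2\ge cp\log p$.
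\end{proof}

\end{document}
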